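\documentclass[]{amsart}

\usepackage{amssymb,amsthm,amsmath,esint}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\DeclareMathOperator{\diver}{div}
\def\R{\mathbb R}
\def\A{\mathbb A}
\def\M{\mathcal M}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\pa{\partial}
\def\al{\alpha}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\varphi}
\numberwithin{equation}{section}

\title[The Cahn-Hilliard-Gurtin system in arbitrary dimension]
{Regularity and convergence to equilibrium for the Cahn-Hilliard-Gurtin system in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Gurtin's generalization of the Cahn-Hilliard equation in a bounded domain of arbitrary dimension. The constitutive moduli form a bounded, uniformly positive definite matrix, and the potential may grow arbitrarily fast or be singular. We prove that global solutions of finite energy exist, also for the quasilinear system, and that each of them converges to an equilibrium if the potential is analytic. If the moduli are $C^1$-functions of the position, each solution becomes classical after a finite time and converges in $H_p^3$ for all $p<\infty$. For regular potentials of arbitrary growth we exclude singularities altogether in two dimensions and, for symmetric mobility and tangential coupling fields, in three dimensions.
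\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge1$, be a bounded domain with boundary $\Ga\in C^3$ and outer normal $\nu$. Consider a conserved order parameter $\psi$ with free energy
$$E(\psi)=\int_\Om\Big(\frac12|\nabla\psi|^2+\Phi(\psi)\Big)\,dx.$$
In the theory of \textsc{Gurtin} \cite{Gur}, a balance of microforces and the second law of thermodynamics lead to the relations
$$j=-a\pa_t\psi-B\nabla\mu,\qquad \mu=\frac{\de E}{\de\psi}+\beta\pa_t\psi+c\cdot\nabla\mu$$
for the flux $j$ and the chemical potential $\mu$. Here $\beta$ is a scalar, $a,c$ are vectors and $B$ is a matrix. Conservation of mass in an impermeable container gives the \emph{Cahn-Hilliard-Gurtin system}
\begin{equation}\label{CHG}
\begin{aligned}
\pa_t\psi-\diver(a\pa_t\psi)&=\diver(B\nabla\mu),&&t>0,\ x\in\Om,\\
\mu-c\cdot\nabla\mu&=\beta\pa_t\psi-\Delta\psi+\Phi'(\psi),&&t>0,\ x\in\Om,\\
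(a\pa_t\psi+B\nabla\mu)\cdot\nu&=0,\quad \pa_\nu\psi=0,&&t>0,\ x\in\Ga,\\
\psi(0)&=\psi_0,&&x\in\Om.
\end{aligned}
\end{equation}
The following two hypotheses are in force throughout.
\begin{itemize}
\item[\textbf{(H)}] The matrix $\A=\begin{bmatrix}\beta&c^{\mathsf T}\\ a&B\end{bmatrix}$ is bounded, and there is $\ep>0$ with $(\A z|z)\ge\ep|z|^2$ for all $z\in\R^{1+n}$.
\item[\textbf{(P)}] $\Phi\in C^2(I)$, where either $I=\R$, or $I=(-1,1)$ and $\Phi'(s)\to\pm\infty$ as $s\to\pm1$. Moreover
$$\Phi''(s)\ge-C_0(1+|s|^\al),\qquad \Phi(s)\ge-\frac\eta2s^2-C_0,\qquad s\in I,$$
where $\al>0$, $(n-2)\al<4$ and $0<\eta<\la_1$. Here $\la_1$ is the first positive eigenvalue of the negative Neumann Laplacian.
\end{itemize}
Note that (P) contains only lower bounds. It admits all polynomials of even degree with positive leading coefficient, exponential potentials and the logarithmic potential. At one place we shall also use the condition
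\begin{itemize}
\item[\textbf{(T)}] $B$ is symmetric and $a\cdot\nu=c\cdot\nu=0$ on $\Ga$.
\end{itemize}

For the variational theory of the system we refer to \textsc{Miranville} \cite{Mir} and, for logarithmic potentials, to \textsc{Bonfoh} \cite{Bon}. \textsc{Miranville \& Rougirel} \cite{MirRou} proved convergence to equilibrium when $|a|$, $|c|$ and $|B-\mathrm{Id}|$ are small, and \textsc{Bonfoh, Grasselli \& Miranville} \cite{BGM} treated a singularly perturbed system with periodic boundary conditions for $n\le3$. The closest result is due to \textsc{Wilke} \cite[Theorems 6.1 and 7.4]{Wil}. He obtains global strong solutions and, for analytic $\Phi$, convergence in $H_2^1(\Om)$ under these assumptions:
\begin{itemize}
\item $n\le3$, $\beta$ is constant, $B=b(x)\mathrm{Id}$, and $a,c$ are divergence free and tangential;
\item $I=\R$ and $|\Phi'''(s)|\le C(1+|s|^\gamma)$, with $\gamma<3$ if $n=3$, together with the lower bound on $\Phi$ in (P).
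\end{itemize}
For moduli depending on $(\psi,\nabla\psi)$ his result is local in time. The recent work of \textsc{Neuttiens \& Sauer} \cite{NS1,NS2} concerns the linear time-periodic system in a half space. For the classical Cahn-Hilliard equation with singular potential and $n\le3$, convergence was shown by \textsc{Abels \& Wilke} \cite{AW} and, for weak solutions with variable mobility, by \textsc{Grasselli \& Poiatti} \cite{GP}. Both proofs first separate the solution from $\pm1$, for all large times or for a set of good times.

We remove the restrictions on the dimension, on the growth of $\Phi$ and on the structure of the moduli from the convergence theorem of \cite{Wil}. More precisely, we prove the following.
\begin{itemize}
\item For all $n$, global solutions of finite energy exist, even if $\A$ depends on $(x,\psi,\nabla\psi)$. If $\Phi$ is analytic, every such solution converges to an equilibrium (Theorems \ref{exist} and \ref{conv}).
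\item For all $n$, if in addition $\A\in C^1(\overline\Om)$, every such solution is classical from some time $T_*$ on and converges in $H_p^3(\Om)$ for all $p<\infty$ (Theorem \ref{main}). This is our main result. For singular potentials it includes eventual separation from $\pm1$.
\item If $I=\R$, one may take $T_*=0$ without any upper bound on $\Phi$, provided that $n\le2$, or $n=3$ and (T) holds. Under (T) the same is true for $n=4$ and arbitrary polynomial growth, and for $n\ge5$ in an energy supercritical range (Theorem \ref{GWP}).
\end{itemize}
We do not know whether $T_*=0$ in all cases; see Remark \ref{open}.

The difficulty is that \eqref{CHG} has the form $K\pa_t\psi-\Delta\psi+\Phi'(\psi)=\mathrm{const}(t)$, where $K$ is nonlocal, of order zero and in general not symmetric. Thus there is no maximum principle, and differentiating in time does not yield the usual higher energy estimate.

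The paper is organized as follows. In Section 2 we construct energy solutions. Section 3 contains a local criterion for boundedness. Its proof uses the blow-up method of partial regularity theory \cite{GM}, with $\mu$ treated like the pressure in \cite{CKN}, and tangential differentiation as for laminates \cite{CKV}. In Section 4 we deduce global regularity from a Morrey estimate in time for the dissipation. In Section 5 we prove a Lojasiewicz-Simon inequality which needs neither growth conditions nor separation, and then the main result. Two technical proofs are given in the Appendix.

\section{Energy Solutions}

We write $|\cdot|_p$ for the norm of $L_p(\Om)$, $\bar u$ for the mean value of $u$, and $Pu=u-\bar u$. Let $L_{2,0}=PL_2(\Om)$ and $V=PH_2^1(\Om)$, the latter normed by $|\nabla u|_2$. Let $A=-\Delta$ with $D(A)=\{u\in H_2^2(\Om):\pa_\nu u=0\}$. For a bounded cylinder put
$$W(J\times U)=H_2^1(J;L_2(U))\cap L_2(J;H_2^2(U)).$$
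Since $(n-2)\al<4$, the embeddings
\begin{equation}\label{emb}
H_2^1(\Om)\hookrightarrow L_{\al+2}(\Om),\qquad W(J\times U)\hookrightarrow L_{2\al+2}(J\times U)
\end{equation}
are compact when $U$ is $\Om$ or a ball. We extend $\Phi$ to $\overline I$ by its limits, and by $+\infty$ elsewhere. We split
$$\Phi'=F_0+G,\qquad G(s)=\Phi'(0)-C_0\int_0^s(1+|y|^\al)\,dy,$$
so that $F_0$ is nondecreasing and $F_0(0)=0$.

We shall often test with $F(u)\in L_2$, where $F$ is nondecreasing and locally Lipschitz, or apply the chain rule to the primitive of $F$. This is justified by making $F$ constant outside a compact interval and passing to the limit. In particular $(Au|F_0(u))\ge0$. Finally, set
$$\M=\{u\in D(A):u\in I\text{ a.e.},\ \Phi'(u)\in L_2(\Om)\},\qquad w(u)=Au+\Phi'(u).$$

\begin{lem}\label{basic}
Let $m\in I$ and $R_0>0$. There are $C,L>0$ such that all $u\in\M$ with $\bar u=m$ and $|u|_{H_2^1}\le R_0$ satisfy
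\begin{equation}\label{ell}
|u|_{H_2^2}+|\Phi'(u)|_2\le C(1+|Pw(u)|_2)
\end{equation}
and, whenever $|z|_{H_2^1}\le R_0$,
\begin{equation}\label{cvx}
E(z)\ge E(u)+(w(u)|z-u)+\tfrac14|\nabla(z-u)|_2^2-L|z-u|_2^2.
\end{equation}
\end{lem}

\begin{proof}
The Gagliardo-Nirenberg inequality gives $|G(u)|_2\le C(1+|u|_{H_2^2}^\kappa)$ with $\kappa=\frac12((n-2)\al-2)^+<1$. Since $|Au|_2^2\le(Au|Pw(u)-G(u))$, the norms $|u|_{H_2^2}$, $|G(u)|_2$ and $|PF_0(u)|_2$ are bounded by the right side of \eqref{ell}.

It remains to bound the mean of $F_0(u)$. Fix $m'\in I$ with $m'>m$. We have $\int_\Om(m'-u)^+dx\ge(m'-m)|\Om|$, so the measure of $\{u<m'\}$ is bounded from below in terms of $R_0$. Averaging over this set gives $\overline{F_0(u)}\le F_0(m')+C|PF_0(u)|_2$. The lower bound is analogous, and \eqref{ell} follows.

By Taylor's formula and (P), with $h=z-u$,
$$E(z)-E(u)-(w(u)|h)\ge\tfrac12|\nabla h|_2^2-C\int_\Om(1+|u|^\al+|z|^\al)h^2dx\ge\tfrac12|\nabla h|_2^2-C|h|_{\al+2}^2.$$
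Now \eqref{emb} and Ehrling's lemma yield \eqref{cvx}.
\end{proof}

\begin{defi}
Let $\A$ be a measurable function of $(t,x)$. A pair $(\psi,\mu)$ is an \emph{energy solution} of \eqref{CHG} if, for all $T>0$,
$$\psi\in H_2^1(0,T;L_2(\Om))\cap L_2(0,T;D(A)),\qquad\mu\in L_2(0,T;H_2^1(\Om)),$$
if $\psi(0)=\psi_0$, if $\psi\in I$ and $\eqref{CHG}_2$ hold a.e., and if for a.e.\ $t$
\begin{equation}\label{weak}
(\pa_t\psi|\zeta)+(a\pa_t\psi+B\nabla\mu|\nabla\zeta)=0,\qquad\zeta\in H_2^1(\Om).
\end{equation}
\end{defi}

Moduli which depend on the solution are covered by inserting the solution. For an energy solution we have $\Phi'(\psi)\in L_2((0,T)\times\Om)$, and $m=\overline{\psi(t)}\in I$ is constant. Put $Z=(\pa_t\psi,\nabla\mu)$ and $d(t)=|Z(t)|_2$. The function $E(\psi(\cdot))$ is absolutely continuous, and \eqref{weak} with $\zeta=\mu$ gives
\begin{equation}\label{en}
\frac d{dt}E(\psi)=(w(\psi)|\pa_t\psi)=-(\A Z|Z)\le-\ep d^2.
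\end{equation}
Since $\eta<\la_1$, we have $E(u)\ge C^{-1}|u|_{H_2^1}^2-C$ whenever $\bar u=m$. Therefore
\begin{equation}\label{apr}
\begin{gathered}
\psi\in C_b(\R_+;H_2^1(\Om)),\qquad d\in L_2(\R_+),\qquad |Pw(\psi)|_2\le Cd,\\
|\psi|_{H_2^2}+|\Phi'(\psi)|_2+|\mu|_{H_2^1}\le C(1+d),
\end{gathered}
\end{equation}
where we used $\eqref{CHG}_2$, Poincar\'e's inequality and \eqref{ell}.

The chemical potential can be eliminated. For $v\in L_{2,0}$ let $\mu_v\in V$ solve $(B\nabla\mu_v|\nabla\zeta)=-(v|\zeta+a\cdot\nabla\zeta)$ for all $\zeta\in H_2^1(\Om)$, and put
$$Kv=P(\beta v+c\cdot\nabla\mu_v-\mu_v).$$
Then $K$ is bounded on $L_{2,0}$, and $(Kv|v)\ge\ep(|v|_2^2+|\nabla\mu_v|_2^2)$ by (H). The system is equivalent to
\begin{equation}\label{abs}
K\pa_t\psi+A\psi+P\Phi'(\psi)=0,\qquad\psi(0)=\psi_0,
\end{equation}
with $P\mu=\mu_{\pa_t\psi}$ and $\bar\mu$ determined by $\eqref{CHG}_2$.

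\begin{thm}\label{exist}
Let $\A=\A(x,\psi,\nabla\psi)$ be measurable in $x$ and continuous in the remaining variables on $\R\times\R^n$. For each $\psi_0\in H_2^1(\Om)$ with $E(\psi_0)<\infty$ and $m=\overline{\psi_0}\in I$ there is an energy solution of \eqref{CHG}.
\end{thm}

\begin{proof}
Fix $\eta'\in(\eta,\la_1)$. By (P) there are $s_j^\pm\in I$, tending to the end points of $I$, with $\pm\Phi'(s_j^\pm)\ge-\eta'|s_j^\pm|$. Let $\Phi_j\in C^1(\R)$ agree with $\Phi$ on $[s_j^-,s_j^+]$ and be affine on either side. Then $\Phi_j'-G$ is nondecreasing and, uniformly in $j$,
\begin{equation}\label{Phij}
-\frac{\eta'}2s^2-C\le\Phi_j(s)\le\Phi(s)+C(1+|s|^{\al+2}).
\end{equation}

Fix $j$. Let $P_k$ be the orthogonal projection onto the first $k$ nonconstant eigenfunctions of $A$, and let $K(u)$ be formed with $\A(x,u,\nabla u)$. On the range of $P_k$ the operator $P_kK(u)$ is positive definite and depends continuously on $u$. By Peano's theorem the equation
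$$P_kK(u)\pa_tu+Au+P_k\Phi_j'(u)=0,\qquad u(0)=m+P_k\psi_0,$$
has a solution $u_k$. Testing with $\pa_tu_k$ gives the analogue of \eqref{en}. Hence $u_k$ is global, and $\pa_tu_k$ and $\nabla\mu_{\pa_tu_k}$ are bounded in $L_2(\R_+\times\Om)$. As $\Phi_j'$ is bounded, the equation shows that $u_k$ is bounded in $W((0,T)\times\Om)$.

By the Aubin-Lions lemma a subsequence of $(u_k,\nabla u_k)$ converges in $L_2$ and a.e. The moduli then converge boundedly a.e., so we may pass to the weak limit in both equations. This gives an energy solution $(\psi_j,\mu_j)$ for the potential $\Phi_j$.

By \eqref{Phij} and the proof of \eqref{ell}, the bounds \eqref{apr} are uniform in $j$. We pass to the limit in the same way. The functions $\Phi_j'(\psi_j)$ are bounded in $L_2((0,T)\times\Om)$, so Fatou's lemma shows that the limit $\psi$ lies in $I$ a.e. Thus $\Phi_j'(\psi_j)\to\Phi'(\psi)$ a.e.\ and weakly in $L_2$.
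\end{proof}

\section{Localization, a Criterion for Boundedness}

In Sections 3 and 4 we assume that $\A=\A(x)$ is of class $C^1(\overline\Om)$.

Near $\Ga$ we introduce normal coordinates $X(x',x_n)=p(x')-x_n\nu(p(x'))$, where $p$ parametrizes a piece of $\Ga$. This is a $C^2$-diffeomorphism. Put $\varrho=|\det X'|$ and $D=\varrho(X'^{\mathsf T}X')^{-1}$, and note that $D_{in}=0$ for $i<n$. The moduli are transformed into $\varrho\Lambda\A\Lambda^{\mathsf T}$ with $\Lambda=\operatorname{diag}(1,X'^{-1})$.

We extend $\psi,\mu,\varrho,D$ evenly to $x_n<0$. The moduli are extended by $\A(x',-x_n)=S\A(x',x_n)S$, where $S=\operatorname{diag}(1,\dots,1,-1)$. Due to the boundary conditions, the extended $\psi$ is still of class $W$, and in a full ball we have
\begin{equation}\label{loc}
\diver(a\pa_t\psi+B\nabla\mu)=\varrho\pa_t\psi,\qquad
\beta\pa_t\psi+c\cdot\nabla\mu-\diver(D\nabla\psi)+\varrho\Phi'(\psi)=\varrho\mu.
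\end{equation}
Here $\varrho$ and the symmetric matrix $D$ are Lipschitz and uniformly positive. The new matrix $\A$ satisfies (H) and is uniformly continuous on either side of $\{x_n=0\}$. In the interior, \eqref{loc} holds with $\varrho=1$ and $D=\mathrm{Id}$. We fix finitely many such charts, so that each point of $\overline\Om$ is the center of a ball of fixed radius in one of them.

Let $Q_r=Q_r(t_0,x_0)=(t_0-r^2,t_0)\times B_r(x_0)$. We write $u_{Q_r}$ for the mean over $Q_r$, $\mu_{B_r}(t)$ for the spatial mean, and $|\cdot|_U$ for the norm of $L_2(U)$. We first consider, in the unit cylinder $Q_1$, the system
\begin{equation}\label{model}
\diver(a\pa_tu+B\nabla\mu)=f,\qquad\beta\pa_tu+c\cdot\nabla\mu-\diver(D\nabla u)+\varrho F(u)=g.
\end{equation}
Here $F$ is nondecreasing and locally Lipschitz on an open interval, $u\in W(Q_1)$, and $\mu,\nabla\mu,F(u),f,g\in L_2(Q_1)$. We put $Z=(\pa_tu,\nabla\mu)$. The system keeps its form under the scaling $(u,\mu)\mapsto(u,\rho\mu)(\rho^2t,\rho x)$, with $f,g,F$ multiplied by $\rho^3,\rho^2,\rho^2$.

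\begin{lem}\label{cacc}
With a constant independent of $F$, and for merely measurable $\A$,
\begin{equation}\label{H2}
|\nabla^2u|_{Q_{1/2}}\le C\big(|\nabla u|_{Q_{3/4}}+|Z|_{Q_{3/4}}+|g|_{Q_{3/4}}\big).
\end{equation}
If $F(0)=0$, then
\begin{equation}\label{cac}
\sup_{-1/4<t<0}|\nabla u(t)|_{B_{1/2}}+|Z|_{Q_{1/2}}+|\nabla^2u|_{Q_{1/2}}
\le C\big(|u|_{Q_1}+|\mu-\mu_{B_1}|_{Q_1}+|f|_{Q_1}+|g|_{Q_1}\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(B_{3/4})$ with $\chi=1$ on $B_{2/3}$. Test $\eqref{model}_2$ with $\chi^2F(u)$ and drop the nonnegative term containing $F'$. This bounds $|\chi F(u)|_{Q_{3/4}}$ by the right side of \eqref{H2}. The same bound follows for $\chi\diver(D\nabla u)$, and the interior $H_2^2$-estimate gives \eqref{H2}.

For \eqref{cac} we may assume $\mu_{B_1}=0$. Now let $0\le\chi\le1$ be equal to $1$ on $Q_{3/4}$ and vanish near the parabolic boundary of $Q_1$. Put $e=\frac12(D\nabla u|\nabla u)+\varrho\int_0^uF\ge0$. We test the first equation with $-\chi^4\mu$, the second with $\chi^4\pa_tu$, and add. By (H) and Young's inequality,
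$$\sup_t\int\chi^4e\,dx+\iint\chi^4|Z|^2\le C\iint(\chi^2e+\mu^2+f^2+g^2).$$
Next we test the second equation with $\chi^2u$. Since $\int_0^uF\le uF(u)$, for each $\de>0$ we obtain
$$\iint\chi^2e\le\de\iint\chi^4|Z|^2+C_\de\iint(u^2+g^2).$$
These two estimates and \eqref{H2} imply \eqref{cac}.
\end{proof}

Define
$$N(u,\mu;\rho)=\fint_{Q_\rho}\big(|u-u_{Q_\rho}|^2+\rho^2|\mu-\mu_{B_\rho}|^2\big).$$

\begin{lem}\label{lindec}
Let $F=f=g=0$, let $D$ be constant, and let $\A$ depend only on $x_n$. Then
$$N(u,\mu;\rho)\le C\rho\big(|u|_{W(Q_1)}^2+|\nabla\mu|_{Q_1}^2\big),\qquad0<\rho\le1.$$
Likewise, if $\tilde B=\tilde B(x_n)$ is bounded and uniformly positive definite and $\diver(\tilde B\nabla h)=0$ in $B_1$, then $|h-h_{B_\rho}|_{B_\rho}^2\le C\rho^{n+1}|\nabla h|_{B_1}^2$.
\end{lem}

\begin{proof}
It suffices to consider small $\rho$, and we normalize the bracket to $1$. Difference quotients with respect to $x'$ solve the same system. We apply \eqref{cac} repeatedly on shrinking cylinders. On a fixed cylinder this bounds all $x'$-derivatives of order at most $n$ of $Z$ in $L_2(L_2)$ and of $\nabla u$ in $L_\infty(L_2)$. Sobolev's embedding in the variable $x'$ gives
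$$|Z|_{Q_\rho}^2+\sup_{-\rho^2<t<0}|\nabla u(t)|_{B_\rho}^2\le C\rho^{n-1}.$$
By Poincar\'e's inequality,
$$N(u,\mu;\rho)\le C\rho^{-n-2}\big(\rho^2|\nabla u|_{Q_\rho}^2+\rho^4|Z|_{Q_\rho}^2\big)\le C\rho.$$
The second assertion follows in the same way from the elliptic Caccioppoli inequality.
\end{proof}

Now let $(\psi,\mu)$ be an energy solution. For a cylinder $Q_r$ in a chart, with $t_0>r^2$, we put
$$Y(r)^2=\fint_{Q_r}\big(r^2|\nabla\psi|^2+r^4|\nabla^2\psi|^2+r^4|Z|^2+r^3\mu^2\big).$$
Poincar\'e's inequality yields
\begin{equation}\label{means}
|\psi_{Q_{\theta r}}-\psi_{Q_r}|\le C_\theta Y(r),\qquad0<\theta<1.
\end{equation}
For $[s-R,s+R]\subset I$ let
$$M(s,R)=\max_{|y-s|\le R}\big(|\Phi'(y)|+R(1+|y|^\al)\big).$$
The next lemma is the central step. It uses no upper bound on $\Phi'$ outside $[s-R,s+R]$.

\begin{lem}\label{decay}
There are $\theta\in(0,1/4)$ and $\de\in(0,1)$ with the following property. If $s=\psi_{Q_r}$, $[s-R,s+R]\subset I$ and
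$$r\le\de,\qquad Y(r)\le\la\le\de R,\qquad r^2M(s,R)\le\de\la,$$
then $Y(\theta r)\le\la/2$.
\end{lem}

\begin{proof}
The number $\theta$ is fixed at the end, and $C$ does not depend on it. Suppose that no $\de$ is admissible. Then there are solutions, centers $(t_k,x_k)$ and numbers $r_k,s_k,R_k,\la_k$ which satisfy the hypotheses with $\de=1/k$ and violate the conclusion. We may assume that they belong to one chart.

\emph{Step 1.} Let $\pi_k$ be the projection of $\R$ onto $[s_k-R_k,s_k+R_k]$, and put $h_k=\Phi'\circ\pi_k+G-G\circ\pi_k$. Then $\Phi'-h_k=F_0-F_0\circ\pi_k$ is nondecreasing and vanishes on this interval. By the definitions of $G$ and $M$,
$$|h_k(s)|\le CM(s_k,R_k)\big(1+|s-s_k|/R_k\big)^{\al+1}.$$
On $Q_1$ we define
$$u_k=\frac{\psi(t_k+r_k^2t,x_k+r_kx)-s_k}{\la_k},\qquad\mu_k=\frac{r_k}{\la_k}\mu(t_k+r_k^2t,x_k+r_kx).$$
This pair solves \eqref{model} with rescaled coefficients $\A_k,D_k,\varrho_k$ and with
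\begin{gather*}
F_k(u)=r_k^2\la_k^{-1}(\Phi'-h_k)(s_k+\la_ku),\qquad f_k=r_k\varrho_k\pa_tu_k,\\
g_k=\varrho_k\big(r_k\mu_k-r_k^2\la_k^{-1}h_k(s_k+\la_ku_k)\big).
\end{gather*}
Since $Y(r_k)\le\la_k$ and $u_k$ has mean zero,
\begin{equation}\label{bd}
|u_k|_{W(Q_1)}+|\nabla\mu_k|_{Q_1}+r_k^{1/2}|\mu_k|_{Q_1}\le C.
\end{equation}
We have $r_k^2\la_k^{-1}|h_k(s_k+\la_ku_k)|\le Ck^{-1}(1+|u_k|)^{\al+1}$. Hence $f_k,g_k\to0$ in $L_2(Q_1)$, by \eqref{emb} and \eqref{bd}.

The second equation shows that $F_k(u_k)$ is bounded in $L_2(Q_1)$. Moreover $F_k=0$ on $[-k,k]$, and $\sup_t|u_k(t)|_{B_1}\le C$. Thus for each $t$ the function $F_k(u_k(t))$ vanishes outside a set of measure at most $Ck^{-2}$. It follows that
\begin{equation}\label{Fk}
F_k(u_k)\to0\quad\text{in }L_2(-1,0;L_1(B_1)).
\end{equation}

\emph{Step 2.} Let $\tilde\mu_k=\mu_k-(\mu_k)_{B_1}$. Along a subsequence, $u_k\to u_\infty$ weakly in $W(Q_1)$ and strongly in $L_2(H_2^1)$, and $\tilde\mu_k\to\mu_\infty$ weakly in $L_2(H_2^1)$. Furthermore, $D_k$ converges uniformly to a constant matrix $D_\infty$, and $\A_k$ converges boundedly a.e.\ to a matrix $\A_\infty(x_n)$ with at most one jump. By Step 1 the limit solves the homogeneous linear system. Lemma \ref{lindec} gives
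\begin{equation}\label{limdec}
N(u_\infty,\mu_\infty;2\theta)\le C\theta.
\end{equation}

\emph{Step 3.} The sequence $\tilde\mu_k$ need not converge strongly, since it has no regularity in time. We show that it does converge up to a harmonic part. Put
$$\omega_k=\beta_k\pa_tu_k+c_k\cdot\nabla\mu_k=\diver(D_k\nabla u_k)-\varrho_kF_k(u_k)+g_k$$
and $\omega_\infty=\diver(D_\infty\nabla u_\infty)$. By \eqref{Fk} and the strong convergence of $\nabla u_k$, we have $(\omega_k-\omega_\infty|e)\to0$ in $L_2(-1,0)$ for each $e\in C_c^\infty(B_1)$. Since $\omega_k$ is bounded in $L_2(Q_1)$, this extends to all $e\in L_2(B_1)$.

Let $b=a/\beta$ and $\tilde B=B-bc^{\mathsf T}$. Choosing $z=(-c\cdot\xi/\beta,\xi)$ in (H) shows that $(\tilde B\xi|\xi)\ge\ep|\xi|^2$. The first equation in \eqref{model} reads $\diver(b_k\omega_k+\tilde B_k\nabla\tilde\mu_k)=f_k$. Subtracting its limit, we get
\begin{equation}\label{press}
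\diver\big(\tilde B_\infty\nabla(\tilde\mu_k-\mu_\infty)\big)=f_k-\diver H_k,
\end{equation}
where
$$H_k=(b_k-b_\infty)\omega_k+b_\infty(\omega_k-\omega_\infty)+(\tilde B_k-\tilde B_\infty)\nabla\tilde\mu_k.$$
The sequence $H_k$ is bounded in $L_2(Q_1)$. For each $e\in L_2(B_1)^n$ we have $(H_k|e)\to0$ in $L_2(-1,0)$; for the first and the third term this follows from dominated convergence.

For a.e.\ $t$ let $\zeta_k(t)$ be the solution of the elliptic equation \eqref{press} with zero boundary values on $\pa B_1$. Then $\zeta_k$ is bounded in $L_2(H_2^1)$. The operator $(f,H)\mapsto\zeta$ is compact from $L_2(B_1)^{1+n}$ to $L_2(B_1)$, so it is a norm limit of operators of finite rank. Therefore $\zeta_k\to0$ in $L_2(Q_1)$.

The second part of Lemma \ref{lindec} applies to $\tilde\mu_k-\mu_\infty-\zeta_k$ for a.e.\ $t$. Its contribution to $N(\cdot,\cdot\,;2\theta)$ is thus at most $C\theta^{-n}\theta^{n+1}$. Together with \eqref{limdec} this yields
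$$\limsup_{k\to\infty}N(u_k,\mu_k;2\theta)\le C\theta.$$

\emph{Step 4.} The means $(u_k)_{Q_{2\theta}}$ are bounded, so $F_k$ vanishes at these values for large $k$. We may therefore apply \eqref{cac}, rescaled to $Q_{2\theta}$, to $u_k-(u_k)_{Q_{2\theta}}$. This gives
$$\limsup_{k\to\infty}\fint_{Q_\theta}\big(\theta^2|\nabla u_k|^2+\theta^4(|\nabla^2u_k|^2+|\pa_tu_k|^2+|\nabla\mu_k|^2)\big)\le C\theta.$$
For the remaining term of $Y$, the bound \eqref{bd} implies
$$\theta^3r_k\fint_{Q_\theta}\mu_k^2\le2\theta r_k\fint_{Q_1}\mu_k^2+C_\theta r_k|\tilde\mu_k|_{Q_1}^2\le C\theta+o(1).$$
Hence $\limsup_k\la_k^{-2}Y(\theta r_k)^2\le C\theta$. This is a contradiction if $\theta$ is chosen with $C\theta<1/4$.
\end{proof}

\begin{pro}\label{crit}
There is $\de_*>0$ with the following property. Let $s=\psi_{Q_r}$, $[s-2R,s+2R]\subset I$ and
$$r\le\de_*,\qquad Y(r)\le\de_*R,\qquad r^2M(s,2R)\le\de_*R.$$
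If $(t_0,x_0)$ is a Lebesgue point of $\psi$ with respect to the cylinders $Q_\rho(t_0,x_0)$, then $|\psi(t_0,x_0)-s|\le R$.
\end{pro}

\begin{proof}
Let $\de_1=\min\{\de,1/(2C_\theta)\}$ with $C_\theta$ from \eqref{means}, and let $\de_*=\de\de_1$. Put $r_j=\theta^jr$, $\la_j=2^{-j}\de_1R$ and $s_j=\psi_{Q_{r_j}}$. Suppose that $Y(r_i)\le\la_i$ for $i\le j$. Then $|s_j-s|\le C_\theta\sum_i\la_i\le R$, and consequently
$$r_j^2M(s_j,R)\le\theta^{2j}r^2M(s,2R)\le\de\la_j.$$
Lemma \ref{decay} gives $Y(r_{j+1})\le\la_{j+1}$. By induction $|s_j-s|\le R$ for all $j$, and we let $j\to\infty$.
\end{proof}

\section{Global Well-Posedness}

We need two propositions, which are proved in the Appendix. The first one reduces regularity to a pointwise bound.

\begin{pro}\label{smooth}
Let $\Phi\in C^\infty(I)$, and let $(\psi,\mu)$ be an energy solution such that $\psi$ takes its values on $(t_1,\infty)\times\Om$ in a compact subset of $I$. Then for all $t_2>t_1$, $k\ge0$ and $p<\infty$,
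\begin{equation}\label{class}
\pa_t^k\psi\in C_b([t_2,\infty);H_p^3(\Om)),\qquad\pa_t^k\mu\in C_b([t_2,\infty);H_p^2(\Om)).
\end{equation}
\end{pro}

\begin{pro}\label{comp}
If (T) holds, then $K-K^*$ is compact on $L_{2,0}$.
\end{pro}

The following lemma replaces the estimate for the time-differentiated equation.

\begin{lem}\label{morrey}
Let $I=\R$ and let $\psi$ be an energy solution. There are $\si,\tau_0\in(0,1)$ and $C>0$ such that $U(\tau)=E(\psi(T-\tau))-E(\psi(T))$ satisfies
\begin{equation}\label{mor}
U(\tau)\le C\tau^\si\big(1+\tau_1^{-\si}U(\tau_1)\big),\qquad0<\tau\le\tau_1\le\min\{\tau_0,T\},
\end{equation}
for all $T>0$. If (T) holds, every $\si<1$ is admissible. If $\psi_0\in\M$, then $E(\psi_0)-E(\psi(T))\le CT$ for $T\le\tau_0$.
\end{lem}

\begin{proof}
The symmetric part of $K$ defines an equivalent Hilbert norm $\|v\|=(Kv|v)^{1/2}$ on $L_{2,0}$. Put $v=\pa_t\psi(T-\tau)$ and $h=\psi(T)-\psi(T-\tau)$. By \eqref{en} we have $U'=\|v\|^2$, and hence $\|h\|^2\le\tau U$. For a.e.\ $\tau$, \eqref{cvx} and \eqref{abs} give
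\begin{equation}\label{key}
U\le-(w(\psi(T-\tau))|h)+L|h|_2^2\le(Kv|h)+L\ep^{-1}\tau U.
\end{equation}
Since $K$ is bounded, there is $\Lambda\ge1$ with
\begin{equation}\label{Lam}
(Kv|h)\le(\Lambda\|v\|+C)\|h\|.
\end{equation}
Thus $(1-L\ep^{-1}\tau)^2U\le\tau(\Lambda\|v\|+C)^2$ for small $\tau$. Given any $\si<\Lambda^{-2}$, it follows that
$$\si U\le\tau U'+C\tau$$
for a.e.\ $\tau\le\tau_0$, if $\tau_0$ is small enough. This means $(\tau^{-\si}U)'\ge-C\tau^{-\si}$, and integration over $(\tau,\tau_1)$ gives \eqref{mor}. If $\psi_0\in\M$, the first inequality in \eqref{key} also holds for $\tau=T$, which proves the last assertion.

Now assume (T). We show that \eqref{Lam} holds along the solution with any $\Lambda>1$. Since $(Kv|h)\le\|v\|\|h\|+\frac12|(K-K^*)v|_2|h|_2$, it suffices to prove
\begin{equation}\label{anti}
|(K-K^*)\pa_t\psi|_2\le\de\|\pa_t\psi\|+C_\de\quad\text{for each }\de>0.
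\end{equation}
We have $(K-K^*)\pa_t\psi=-(K-K^*)K^{-1}Pw(\psi)$. By Proposition \ref{comp}, the operator on the right is a norm limit of finite rank operators $\sum_i(\cdot|e_i)f_i$ with $e_i\in C^1(\overline\Om)$. Hence, for each $\de>0$,
$$|(K-K^*)\pa_t\psi|_2\le\de|w(\psi)|_2+C_\de\big(|\nabla\psi|_2+|\Phi'(\psi)|_1\big).$$
For each $\ell>0$, Chebyshev's inequality gives
$$|\Phi'(\psi)|_1\le|\Om|\max_{|s|\le\ell}|\Phi'(s)|+\ell^{-1}|\psi|_2|\Phi'(\psi)|_2.$$
By \eqref{apr}, both $|w(\psi)|_2$ and $|\Phi'(\psi)|_2$ are at most $C(1+\|\pa_t\psi\|)$. Choosing first $\de$ small and then $\ell$ large, we obtain \eqref{anti}.
\end{proof}

\begin{thm}\label{GWP}
Let $I=\R$ and $\A\in C^1(\overline\Om)$, and assume one of the following.
\begin{enumerate}
\item $n\le2$.
\item $n=3$ and (T) holds.
\item $n\ge3$ and $|\Phi'(s)|\le C(1+|s|^{\gamma+1})$ with $\gamma>0$. Here either $(n-2)\gamma\le4$, or (T) holds and $(n-4)\gamma<4$.
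\end{enumerate}
Then every energy solution $\psi$ is bounded on $(t_1,\infty)\times\Om$ for each $t_1>0$. If $\Phi\in C^\infty(\R)$, it satisfies \eqref{class} for all $t_2>0$. If (1) or (2) holds and $\psi_0\in D(A)$, the energy solution is unique and $\psi$ is bounded on $\R_+\times\Om$.
\end{thm}

\begin{proof}
Fix $t_1>0$ and put $\tau_1=\min\{\tau_0,t_1\}$. By \eqref{en}, \eqref{apr} and \eqref{mor},
\begin{equation}\label{mor2}
\int_{T-\tau}^T\big(|\psi|_{H_2^2}^2+|\pa_t\psi|_2^2+|\mu|_{H_2^1}^2\big)\,dt\le C\tau^\si,\qquad T\ge t_1,\ \tau\le\tau_1.
\end{equation}

In the cases (1) and (2) we may take $\si>(n-2)/2$. With $H=\pa_t\psi+A\psi$ we write
$$\psi(T)=e^{-\tau_1A}\psi(T-\tau_1)+\int_0^{\tau_1}e^{-sA}H(T-s)\,ds.$$
Recall that $|e^{-sA}u|_\infty\le Cs^{-n/4}|u|_2$ for $s\le1$. We split the integral dyadically and use \eqref{mor2}. Its $L_\infty$-norm is then bounded by the convergent series $C\sum_j(2^{-j}\tau_1)^{1/2-n/4+\si/2}$. So $|\psi(T)|_\infty\le C$ for $T\ge t_1$.

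If $\psi_0\in D(A)$, then $\psi_0$ is bounded and belongs to $\M$. For $T\le\tau_0$ we take $\tau_1=T$. The last assertion of Lemma \ref{morrey} shows that the constant in \eqref{mor2} does not depend on $T$, and $|e^{-TA}\psi_0|_\infty\le|\psi_0|_\infty$. Thus $\psi$ is bounded up to $t=0$. The difference $u$ of two bounded solutions satisfies $|K\pa_tu+Au|_2\le C|u|_2$ and $\bar u=0$. Testing with $\pa_tu$ gives $\frac d{dt}|\nabla u|_2^2\le C|\nabla u|_2^2$, which proves uniqueness.

In case (3) we can choose $\si$ so that $\kappa_0=(n-2)/2-\si$ satisfies $\gamma\kappa_0<2$. We also have $\al\kappa_0<2$. Pick $\kappa>\kappa'>\max\{\kappa_0,0\}$ with $\kappa\max\{\al,\gamma\}<2$. The inequalities of H\"older and Sobolev give $|u|_{B_r}\le Cr|u|_{H_2^1}$ for $n\ge3$. Applying this to $\nabla\psi$ and $\mu$, we infer from \eqref{mor2} that
$$Y(r)^2\le Cr^{2-n+2\si}\le Cr^{-2\kappa'}$$
for small $r$, uniformly in $t_0\ge t_1$ and $x_0$. Summing \eqref{means} over dyadic radii yields $|\psi_{Q_r}|\le Cr^{-\kappa'}$. With $R=r^{-\kappa}$ it follows that
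$$\frac{Y(r)}R\le Cr^{\kappa-\kappa'},\qquad\frac{r^2M(\psi_{Q_r},2R)}R\le Cr^2(R^\gamma+R^\al).$$
Both bounds tend to zero as $r\to0$. Hence Proposition \ref{crit} applies at all centers with one fixed $r$, and $\psi$ is bounded for $t>t_1$. In all three cases \eqref{class} follows from Proposition \ref{smooth}.
\end{proof}

\section{Asymptotic Behavior}

An \emph{equilibrium} is a function $\ph\in\M$ for which $w(\ph)$ is constant.

\begin{lem}\label{equi}
Each equilibrium $\ph$ takes its values in a compact subset of $I$ and belongs to $H_p^2(\Om)$ for all $p<\infty$.
\end{lem}

\begin{proof}
We have $(1+A)\ph+F_0(\ph)=f$, where $|f|\le C(1+|\ph|^{\al+1})$. Let $z=(1+A)^{-1}|f|\ge0$. Testing with $(\pm\ph-z)^+$ shows that $|\ph|\le z$.

If $n\le3$, then $\ph$ is bounded by Sobolev's embedding. If $n\ge4$ and $\ph\in L_q$ with $q\ge2n/(n-2)$, then $z\in H_{q/(\al+1)}^2$. This lowers $1/q$ by at least the fixed amount $2/n-\al(n-2)/(2n)>0$, so after finitely many steps $\ph$ is bounded.

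If $I=(-1,1)$, choose $s\in I$ with $F_0(s)>|f-\ph|_\infty$. Testing $A\ph+F_0(\ph)=f-\ph$ with $(\ph-s)^+$ gives $\ph\le s$, and the lower bound is analogous. Elliptic regularity completes the proof.
\end{proof}

The usual Lojasiewicz-Simon inequality \cite{Sim,CFP} is stated on a space on which $E$ is differentiable. Under (P), the energy may be infinite at points arbitrarily close to $\ph$ in $H_2^1(\Om)$. We compare it with a function of finitely many variables by a convex reduction in the spirit of \cite{Ama}. For nonsmooth versions of the inequality in other settings see \cite{FIP,CM}.

\begin{pro}[Lojasiewicz-Simon inequality]\label{LS}
Let $\Phi$ be real analytic on $I$, let $\ph$ be an equilibrium and let $R_0>|\ph|_{H_2^1}$. There are $\vartheta\in(0,\frac12]$ and $C,\de>0$ such that
$$|E(u)-E(\ph)|^{1-\vartheta}\le C|Pw(u)|_{V^*}$$
for all $u\in\M$ with $\bar u=\bar\ph$, $|u|_{H_2^1}+|E(u)|\le R_0$ and $|u-\ph|_2<\de$.
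\end{pro}

\begin{proof}
Let $L$ be the constant in \eqref{cvx}. Let $\Pi$ be the orthogonal projection onto the span $\mathcal Y$ of the eigenfunctions of $A$ with eigenvalues in $(0,8L]$; we enlarge $L$ so that $\mathcal Y\ne\{0\}$. Then $L|h|_2^2\le L|\Pi h|_2^2+\frac18|\nabla h|_2^2$ for $h\in V$. For functions with mean $\bar\ph$, \eqref{cvx} becomes
\begin{equation}\label{cvx2}
E(z)\ge E(u)+(w(u)|z-u)+\tfrac18|\nabla(z-u)|_2^2-L|\Pi(z-u)|_2^2.
\end{equation}

Fix $p>\max\{n,2\}$ and consider the map
$$(u,y)\mapsto Pw(u)+2L(\Pi u-y)\in PL_p(\Om),$$
where $y\in\mathcal Y$ and $u\in H_p^2(\Om)$, $\pa_\nu u=0$, $\bar u=\bar\ph$. By Lemma \ref{equi} it is analytic near $(\ph,y_0)$, $y_0=\Pi\ph$, and it vanishes at this point. Its derivative with respect to $u$ is
$$h\mapsto Ah+P(\Phi''(\ph)h)+2L\Pi h,$$
a Fredholm operator of index zero. Taking $u=\ph$, $z=\ph+th$ and $t\to0$ in \eqref{cvx2}, we see that its quadratic form is at least $\frac14|\nabla h|_2^2$. So it is invertible. The implicit function theorem provides an analytic map $y\mapsto u_y$ near $y_0$ with
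$$u_{y_0}=\ph,\qquad Pw(u_y)=2L(y-\Pi u_y).$$
The function $\mathcal E(y)=E(u_y)+L|\Pi u_y-y|_2^2$ is analytic, and
$$\mathcal E(y_0)=E(\ph),\qquad\nabla\mathcal E(y)=2L(y-\Pi u_y).$$
By the inequality of Lojasiewicz \cite{Loj} for analytic functions of finitely many variables, there is $\vartheta\in(0,\frac12]$ such that
\begin{equation}\label{loj}
|\mathcal E(y)-\mathcal E(y_0)|^{1-\vartheta}\le C|\nabla\mathcal E(y)|\quad\text{near }y_0.
\end{equation}

Now let $u$ be as in the statement, with $\de$ small, and put $y=\Pi u$ and $h=u-u_y$. Then $Pw(u_y)=2L\Pi h$ and $\mathcal E(y)=E(u_y)+L|\Pi h|_2^2$. We apply \eqref{cvx2} first at $u_y$ and then at $u$, and obtain
$$\tfrac18|\nabla h|_2^2\le E(u)-\mathcal E(y)\le(w(u)|h)-\tfrac18|\nabla h|_2^2.$$
With $\omega=|Pw(u)|_{V^*}$ this gives
$$|\nabla h|_2\le4\omega,\qquad0\le E(u)-\mathcal E(y)\le4\omega^2,\qquad|\nabla\mathcal E(y)|=2L|\Pi h|_2\le C\omega.$$
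By \eqref{loj} we conclude that $|E(u)-E(\ph)|\le4\omega^2+C\omega^{1/(1-\vartheta)}$. This proves the claim if $\omega\le1$. If $\omega>1$, it follows from $|E(u)|\le R_0$.
\end{proof}

\begin{thm}\label{conv}
Let $n\ge1$, let $\A$ be measurable in $(t,x)$, and let $\Phi$ be real analytic on $I$. Then every energy solution converges in $H_2^1(\Om)$ to an equilibrium $\psi_\infty$. If $\vartheta$ is the exponent of $\psi_\infty$ in Proposition \ref{LS}, then
$$|\psi(t)-\psi_\infty|_{H_2^1}\le C(1+t)^{-\vartheta/(1-2\vartheta)}$$
for $\vartheta<\frac12$, and the convergence is exponential for $\vartheta=\frac12$.
\end{thm}

\begin{proof}
By \eqref{apr} there are $t_k\to\infty$ such that $Pw(\psi(t_k))\to0$ in $L_2(\Om)$, while $\psi(t_k)$ is bounded in $H_2^2(\Om)$ and $\Phi'(\psi(t_k))$ in $L_2(\Om)$. A subsequence converges in $H_2^1(\Om)$ and a.e.\ to some $\psi_\infty\in D(A)$. By Fatou's lemma $\psi_\infty\in\M$. Passing to the weak limit shows that $\psi_\infty$ is an equilibrium.

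Applying \eqref{cvx} at $\psi(t_k)$ and at $\psi_\infty$ yields $E(\psi(t_k))\to E(\psi_\infty)$. Hence $e(t)=E(\psi(t))-E(\psi_\infty)$ decreases to $0$. If $e$ vanishes at some time, the solution is stationary from then on, so let $e>0$.

Take $R_0$ so large that Proposition \ref{LS} covers the orbit. As long as $|\psi(t)-\psi_\infty|_2<\de$, that proposition and \eqref{apr} give $e^{1-\vartheta}\le Cd$. By \eqref{en},
\begin{equation}\label{len}
d\le-C(e^\vartheta)',\qquad e'\le-C^{-1}e^{2-2\vartheta}.
\end{equation}
Choose $k$ with $|\psi(t_k)-\psi_\infty|_2+Ce(t_k)^\vartheta<\de$. Since $|\pa_t\psi|_2\le d$, the first inequality shows that $\psi(t)$ stays in the $\de$-ball for all $t\ge t_k$. Thus \eqref{len} holds for a.e.\ $t\ge t_k$, and
$$|\psi(t)-\psi_\infty|_2\le\int_t^\infty d(s)\,ds\le Ce(t)^\vartheta.$$
By \eqref{cvx} at $\psi_\infty$ we have $\frac14|\nabla(\psi-\psi_\infty)|_2^2\le e+L|\psi-\psi_\infty|_2^2$. So $|\psi(t)-\psi_\infty|_{H_2^1}\le Ce(t)^\vartheta$, and the second inequality in \eqref{len} gives the rates.
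\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $n\ge1$, let $\A\in C^1(\overline\Om)$ satisfy (H), and let $\Phi$ be real analytic on $I$ and satisfy (P). For every energy solution $(\psi,\mu)$ of \eqref{CHG} there are a time $T_*\ge0$ and an equilibrium $\psi_\infty$ with the following properties.
\begin{enumerate}
\item For each $t_2>T_*$, the values of $\psi$ on $[t_2,\infty)\times\overline\Om$ lie in a compact subset of $I$, and \eqref{class} holds.
\item For all $p<\infty$, as $t\to\infty$,
$$\psi(t)\to\psi_\infty\ \text{in }H_p^3(\Om),\qquad\mu(t)\to w(\psi_\infty)\ \text{in }H_p^2(\Om).$$
\end{enumerate}
Under the assumptions of Theorem \ref{GWP} one can take $T_*=0$.
\end{thm}

\begin{proof}
Let $\psi_\infty$ be the limit from Theorem \ref{conv}. By Lemma \ref{equi} it is Lipschitz continuous, and there is $R>0$ such that the closed $4R$-neighborhood of its range lies in $I$.

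Consider the solution on $(t_0-1,t_0)\times\Om$, translated to a fixed cylinder, and let $t_0\to\infty$. Then $\psi\to\psi_\infty$ in $L_\infty(H_2^1)$ and $Z\to0$ in $L_2$. By \eqref{apr}, $\psi$ is bounded in $W$, so $G(\psi)\to G(\psi_\infty)$ in $L_2$ by \eqref{emb}. Furthermore $|\mu|\le C+Cd+|P\mu|$, and the last two terms tend to zero in $L_2$.

In a chart we apply \eqref{H2}, rescaled to $Q_{2r}$, with $F=F_0$ and $g=\varrho(\mu-G(\psi))$. It gives
$$Y(r)^2\le C\fint_{Q_{2r}}\big(r^2|\nabla\psi|^2+r^4|Z|^2+r^3\mu^2+r^4G(\psi)^2\big).$$
For each fixed small $r$ we conclude that
$$\limsup_{t_0\to\infty}\ \sup_{x_0}\big(Y(r)+|\psi_{Q_r}-\psi_\infty(x_0)|\big)\le Cr,$$
with $C$ independent of $r$. If $|\psi_{Q_r}-\psi_\infty(x_0)|\le R$, then $M(\psi_{Q_r},2R)$ is bounded independently of $r$. So we can choose first $r$ small and then $T_*$ large, such that Proposition \ref{crit} applies for all $t_0\ge T_*$ and all $x_0$. Hence $|\psi-\psi_\infty|\le2R$ a.e.\ on $(T_*,\infty)\times\Om$, and (1) follows from Proposition \ref{smooth}.

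By \eqref{class} the function $\pa_t\psi\in L_2(\R_+;L_2(\Om))$ is uniformly continuous for large $t$, so it tends to zero in $L_2(\Om)$. By \eqref{class} and compactness, $\pa_t\psi(t)\to0$ and $\psi(t)\to\psi_\infty$ in $H_p^2(\Om)$ for all $p<\infty$. The operators $v\mapsto\mu_v$ and $K$ map $PH_p^1$ boundedly into $H_p^2$ and $H_p^1$, respectively; see the Appendix. Therefore $P\mu(t)\to0$ in $H_p^2(\Om)$, and
$$A\psi=-K\pa_t\psi-P\Phi'(\psi)\to A\psi_\infty\quad\text{in }H_p^1(\Om).$$
Elliptic regularity and $\eqref{CHG}_2$ give (2).
\end{proof}

\begin{rem}
The hypotheses of \cite[Theorem 7.4]{Wil} imply (H), (P) and (T), with $n\le3$ and $\psi_0\in D(A)$. So that theorem is contained in Theorems \ref{GWP} and \ref{main}, with convergence in $H_p^3(\Om)$ in place of $H_2^1(\Om)$.
\end{rem}

\begin{rem}\label{open}
For singular potentials, and for regular potentials outside the cases of Theorem \ref{GWP}, we have not decided whether singularities can occur before the time $T_*$, nor whether energy solutions are unique. Proposition \ref{crit} does show that singularities are confined to a closed null set. Indeed, by Lebesgue's theorem its hypotheses hold at almost every point with strict inequalities for suitable $r$ and $R$, and they then persist at nearby points. Thus $\psi$ lies locally in compact subsets of $I$ on an open set of full measure.
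\end{rem}

\section{Appendix}

We use the standard $L_p$-theory for the conormal problem with $C^1$-coefficients, cf.\ \cite{ADN,AmaN}. For $2\le p<\infty$ it shows that $v\mapsto\mu_v$ is bounded from $PL_p$ to $H_p^1$ and from $PH_p^1$ to $H_p^2$. Consequently $K$ is bounded on $PL_p$ and on $PH_p^1$. Since $\Ga\in C^3$, we also have $|Pu|_{H_p^{k+2}}\le C|Au|_{H_p^k}$ for $u\in D(A)$ and $k=0,1$, whenever the right side is finite.

\begin{proof}[Proof of Proposition \ref{smooth}]
We work on intervals $J\subset(t_1,\infty)$ of length one, which are shrunk slightly in each step. All bounds are uniform under translation of $J$ to the right.

Moser's inequality \cite{Mos} states that $|\Phi'(u)|_{H_p^k(J)}\le C(1+|u|_{H_p^k(J)})$ for all $u\in H_p^k(J)$ with values in a fixed compact subinterval of $I$. Applying it to $\psi(\cdot,x)$ and integrating over $x$, we obtain
\begin{equation}\label{moser}
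|\Phi'(\psi)|_{H_p^k(J;L_p)}\le C\big(1+|\psi|_{H_p^k(J;L_p)}\big).
\end{equation}

\emph{Step 1.} Let $u\in H_2^1(J;L_{2,0})\cap L_2(J;D(A))$ vanish at the left end point of $J$, and let $K\pa_tu+Au=h$. Testing with $\pa_tu$ gives
$$|\pa_tu|_{J\times\Om}+|Au|_{J\times\Om}\le C|h|_{J\times\Om}.$$
Suppose that $\psi\in H_2^k(J;L_2)\cap H_2^{k-1}(J;D(A))$; this holds for $k=1$ by \eqref{apr}. Take for $u$ the product of a cut-off function in time and a temporal difference quotient of $\pa_t^{k-1}\psi$. By \eqref{abs} and \eqref{moser}, $h$ is bounded in $L_2$ independently of the step size. So the assumption holds for $k+1$ on a smaller interval. By induction all time derivatives of $\psi$ are bounded in $L_2(\Om)$.

\emph{Step 2.} Suppose that all time derivatives of $\psi$ are bounded in $L_p(\Om)$ for some $p\ge2$. By \eqref{moser} the same is true for $A\psi=-K\pa_t\psi-P\Phi'(\psi)$. Hence all time derivatives of $\psi$ are bounded in $H_p^2(\Om)$. By Sobolev's embedding we reach any $p<\infty$ in finitely many steps.

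For $p>n$ it follows that all time derivatives of $\Phi'(\psi)$ and of $K\pa_t\psi$ are bounded in $H_p^1(\Om)$. This gives \eqref{class} for $\psi$. The claim for $\mu$ follows from $P\mu=\mu_{\pa_t\psi}$ and $\eqref{CHG}_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Consider $X_a=a\cdot\nabla$ and $X_c=c\cdot\nabla$ as operators from $H_2^1(\Om)$ to $L_2(\Om)$. For a functional $\ell$ on $H_2^1(\Om)$ with $\ell(1)=0$, define $\mathcal N\ell\in V$ by $(B\nabla\mathcal N\ell|\nabla\zeta)=\ell(\zeta)$ for all $\zeta\in H_2^1(\Om)$. The operator $\mathcal N$ is symmetric, and
$$K=P\big(\beta+(1-X_c)\mathcal N(1+X_a^*)\big).$$
The operators $\mathcal N$, $X_c\mathcal N$ and $\mathcal NX_a^*$ are compact from $L_{2,0}$ to $L_2(\Om)$. So it suffices to show that $X_a\mathcal NX_c^*-X_c\mathcal NX_a^*$ is compact.

Let $v\in L_{2,0}$ and $u=\mathcal Nv\in H_2^2(\Om)$. For $\zeta\in C^2(\overline\Om)$ the product rule gives
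$$B\nabla u\cdot\nabla X_c\zeta+B\nabla X_cu\cdot\nabla\zeta=X_c(B\nabla u\cdot\nabla\zeta)+\mathcal C\nabla u\cdot\nabla\zeta,$$
with a bounded matrix $\mathcal C$ built from $B$, $c$ and their first derivatives. We integrate over $\Om$. The first term on the left gives $(v|X_c\zeta)=(B\nabla\mathcal NX_c^*v|\nabla\zeta)$. Since $c\cdot\nu=0$, the first term on the right gives $-\int_\Om(\diver c)B\nabla u\cdot\nabla\zeta\,dx$. Therefore
$$|\nabla(\mathcal NX_c^*v+X_cu)|_2\le C|\nabla u|_2,$$
and the same holds with $a$ in place of $c$. The commutator $X_aX_c-X_cX_a$ is a first order operator with bounded coefficients. It follows that
$$|(X_a\mathcal NX_c^*-X_c\mathcal NX_a^*)v|_2\le C|\nabla\mathcal Nv|_2.$$
Since $\nabla\mathcal N$ is compact on $L_{2,0}$, the assertion follows.
\end{proof}

\end{document}
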